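\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sER}{\mathsf{succ}\text{-}\exists\mathbb{R}}
\newcommand{\sAR}{\mathsf{succ}\text{-}\forall\mathbb{R}}
\newcommand{\nexp}{\mathsf{NEXPTIME}}
\newcommand{\conexp}{\mathsf{coNEXPTIME}}
\newcommand{\expspace}{\mathsf{EXPSPACE}}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\BCI}{\mathrm{BCI}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf The Complexity of Conditional Independence Implication\\ with Bounded Cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the implication problem for conditional independence statements about random variables of bounded cardinality. The problem was known to be $\conexp$-hard and to lie in $\expspace$. We show that it is complete for $\sAR$, the complement of nondeterministic exponential time over the reals. Completeness holds when every variable has at most $K$ values, for each fixed $K\geq2$, and also when only strictly positive distributions are admitted. For strictly positive distributions, the problem becomes undecidable if two variables are binary and the others are unbounded. The lower bounds treat a random variable as the randomised action of an agent with partial observation, whose strategy stores an exponentially large table of real numbers.
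\end{abstract}

\section{Introduction}

Conditional independence (CI) is the basic structural notion of multivariate statistics and of probabilistic graphical models~\cite{dawid,pearl}. Its \emph{implication problem} asks whether every distribution that satisfies a given list of CI statements also satisfies a further one~\cite{geiger}. The valid implications have no finite characterisation~\cite{studeny}. For discrete variables of arbitrary cardinality, Li~\cite{li2} and K\"uhne and Yashfe~\cite{ky} proved the problem undecidable.

In most applications, however, the number of values of each variable is known, and it is often two. Implication is then decidable. A counterexample is a table of exponentially many probabilities subject to quadratic conditions, so its existence can be written as an existential sentence over the reals of exponential size. This gives an $\expspace$ upper bound~\cite{facets,khamis}. Hannula et al.~\cite{facets} suggested that the special form of this sentence might make the binary case easier. Makowski~\cite{makowski} then proved $\conexp$-hardness, even for binary variables, and left the gap between the two bounds open.

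A second question concerns \emph{strictly positive} distributions, the usual setting for Markov random fields and graphoids~\cite{pearl}. The reductions cited above are built from variables that are deterministic functions of other variables, so they do not apply to this setting. To our knowledge, no comparable lower bound was known for it.

Our approach comes from the verification of multi-agent systems. He, Mittelmann, Murano and Thielscher~\cite{he} obtain lower bounds for succinct model checking by assigning an agent to each function variable of a second-order Boolean formula. The agent observes exactly the arguments of that function, so its uniform memoryless strategies are exactly the possible interpretations. We let such agents \emph{randomise}. A strategy then stores real numbers, and the restriction on what the agent observes is a CI statement.

Two features of model checking are missing in our setting. First, there is no transition relation to evaluate a formula on the agents' actions. We give the agents a small shared source of randomness, which turns independence of two actions into orthogonality of two vectors, and we carry out arithmetic by projective geometry. Second, a counterexample only has to violate one statement, whereas the geometry needs exponentially many vectors to be nonzero. We show that one additional binary variable can certify all of these conditions.

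Table~\ref{tab:results} collects the results. Implication with bounded cardinalities is complete for $\sAR$, the complement of the class defined by the succinct existential theory of the reals~\cite{zander}. Hence the sentences that arise from binary CI statements are as hard as arbitrary succinct sentences over the reals. Strict positivity does not lower the complexity. The same reduction gives an undecidability result for strictly positive distributions, and it yields invalid binary implications that have no rational counterexample.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|c|c|}
\hline
Cardinalities & All distributions & Strictly positive\\
\hline
All at most $2$ & $[\conexp,\expspace]$~\cite{makowski,facets} $\to$ $\sAR$ $^*$ & $\sAR$ $^*$\\
All at most $K$, fixed $K\geq3$ & $\sAR$ $^*$ & $\sAR$ $^*$\\
Bounds in the input & $[\conexp,\expspace]$~\cite{makowski} $\to$ $\sAR$ $^*$ & $\sAR$ $^*$\\
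Two binary, others unbounded & undecidable~\cite{li1} & undecidable $^*$\\
\hline
\end{tabular}
\caption{Complexity of CI implication. Starred entries are proved here, and each entry $\sAR$ is a completeness result.}
\label{tab:results}
\end{table}

Section~2 defines the problems and complexity classes. Section~3 introduces systems of equations between real functions with fixed arguments, and Section~4 translates them into orthogonality constraints. Section~5 expresses these constraints by CI statements and proves the main results. Section~6 compares them with earlier work, and Section~7 lists the remaining questions.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. All random variables have finite ranges. For sets $A,B,C$ of variables, the \emph{CI statement} $A\ind B\mid C$ holds if
\[
P(A{=}a,B{=}b,C{=}c)\,P(C{=}c)=P(A{=}a,C{=}c)\,P(B{=}b,C{=}c)
\]
for all $a,b,c$. We omit $C$ when it is empty and write unions by juxtaposition. The statement is \emph{disjoint} if $A,B,C$ are pairwise disjoint. Besides symmetry in $A$ and $B$, we use the chain rule~\cite{dawid}, which holds in every distribution:
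\begin{equation}\label{eq:chain}
A\ind BD\mid C\quad\text{iff}\quad A\ind B\mid C\ \text{ and }\ A\ind D\mid BC.
\end{equation}
A distribution is \emph{strictly positive} if every tuple in the product of the ranges has positive probability.

\begin{definition}
An \emph{implication instance} consists of a list of variables, a list $\mathcal L$ of CI statements, a CI statement $\sigma$, and a bound for each variable, which is either $\infty$ or a positive integer written in binary. A \emph{counterexample} is a distribution that satisfies $\mathcal L$, violates $\sigma$, and gives each variable a range whose size does not exceed its bound. The implication problem asks whether no counterexample exists. It is denoted by
\begin{itemize}
\item $\BCI$ when all bounds are finite;
\item $\CI_K$ when all bounds equal $K$;
\item $\CI_{2,\infty}$ when two bounds equal $2$ and the others equal $\infty$.
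\end{itemize}
A superscript $+$ indicates that only strictly positive counterexamples are admitted.
\end{definition}

A sentence of the existential theory of the reals has the form $\exists x_1\dots\exists x_m\,\varphi$. Here $\varphi$ is built from the variables, the constants $0,1$, the operations $+,-,\times$, comparisons and Boolean connectives. In the \emph{succinct} version, the syntax tree of $\varphi$ is described by a Boolean circuit. Given the binary name of a node, the circuit returns its label and the names of its neighbours in the tree. Variables are also named in binary, and the tree is assumed to be well formed.

The class $\sER$ consists of the problems that reduce in polynomial time to the truth of such sentences, and $\nexp\subseteq\sER\subseteq\expspace$~\cite{zander}. A language is in $\sER$ iff a nondeterministic real RAM accepts it in time $2^{\mathrm{poly}}$~\cite{blaser}. We write $\sAR$ for the class of complements of languages in $\sER$. All completeness results in this paper refer to many-one reductions, which run in polynomial time in the case of $\sAR$.

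\section{Real Fixed-Argument Systems}

The lower bounds of~\cite{he} start from second-order Boolean formulas in which every function variable is always applied to the same arguments. We use a real-valued analogue of the existential case. CI statements cannot name a particular value of a variable, so we leave the domains of the arguments unspecified and control them through averages.

\begin{definition}\label{def:system}
A \emph{real fixed-argument system} $\Psi$ consists of:
\begin{itemize}
\item an integer $n\geq1$ in unary and a finite set $F$ of function symbols, each $f\in F$ having an argument set $D_f\subseteq[n]$;
\item a list of \emph{equations} $ab+c=h$, where $a,b,c,h\in F\cup\{0,1\}$;
\item a list of \emph{mean constraints} $(f,i)\in F\times[n]$.
\end{itemize}
A \emph{solution} consists of finite probability spaces $(\Omega_i,\mu_i)$, $i\in[n]$, in which every point has positive mass, and of functions $f:\Omega\to\R$, $f\in F$, where $\Omega=\prod_i\Omega_i$. Each $f$ must depend only on the coordinates in $D_f$. For every $y\in\Omega$, all equations must hold at $y$, and every mean constraint $(f,i)$ must satisfy
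\[
\sum_{t\in\Omega_i}\mu_i(t)\,f(y[i\mapsto t])=0.
\]
\end{definition}

We freely use polynomial equations given by arithmetic circuits over $F\cup\{0,1\}$. To bring them into the required form, introduce a symbol $g$ with $D_g=[n]$ for each gate. Products, sums and differences are expressed by $ab+0=g$, $a\cdot1+b=g$ and $g\cdot1+b=a$, and $g\cdot1+0=0$ says that $g$ vanishes. In the same way, a mean constraint can be placed on any polynomial expression.

The next two lemmas supply our hard instances. They are proved in Appendices~\ref{app:etr} and~\ref{app:int}.

\begin{lemma}\label{lem:etr}
From a succinct existential sentence over the reals, one can compute in polynomial time a system $\Psi$ with the following properties. If the sentence is true, then $\Psi$ has a solution with $|\Omega_i|=2$ for all $i$. If it is false, then $\Psi$ has no solution.
\end{lemma}

\begin{lemma}\label{lem:int}
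From a polynomial $Q$ with integer coefficients, one can compute a system $\Psi$ that has a solution iff $Q$ has a root in the positive integers.
\end{lemma}

\section{From Equations to Orthogonality}

Fix an integer $d\geq3$ and a system $\Psi$. We construct a set $\Pi$ of \emph{vector symbols}, each $p\in\Pi$ having an argument set $D_p\subseteq[n]$. One symbol $u$ is the \emph{root}, and every other symbol $p$ has an \emph{anchor} $\alpha(p)\in\Pi$. We also construct a set $O$ of unordered pairs of distinct symbols, and we say that $p$ is \emph{paired with} $p'$ if $\{p,p'\}\in O$. The construction is a form of von Staudt's encoding of arithmetic by incidences in the projective plane.

\paragraph{Frame.} The symbols $u,e_1,\dots,e_d$ have empty argument sets. Each $e_k$ has anchor $u$, and any two of $e_1,\dots,e_d$ are paired.

\paragraph{Sorts.} Every symbol outside the frame is paired with $e_4,\dots,e_d$ and has one of five sorts. The sort determines its anchor and possibly one more pair. The last column gives the intended form of its first three coordinates.
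\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
Sort & Anchor & Paired with & Form\\
\hline
point & $e_3$ & -- & $(*,*,1)$\\
direction & $e_1$ & $e_3$ & $(1,*,0)$\\
line & $e_2$ & -- & $(*,1,*)$\\
horizontal line & $e_2$ & $e_1$ & $(0,1,*)$\\
vertical line & $e_1$ & $e_2$ & $(1,0,*)$\\
\hline
\end{tabular}
\end{center}

\paragraph{Values.} For each $f\in F$ there is a horizontal line $H_f$ with argument set $D_f$ and intended value $(0,1,-f)$. Four further symbols have empty argument sets:
\begin{center}\small
\begin{tabular}{|c|l|c|c|}
\hline
Symbol & Sort & Also paired with & Value\\
\hline
$H_0$ & horizontal line & $e_3$ & $(0,1,0)$\\
$H_1$ & horizontal line & $u$ & $(0,1,-1)$\\
$W$ & vertical line & $u$ & $(1,0,-1)$\\
$\Delta$ & line & $e_3,\ u$ & $(-1,1,0)$\\
\hline
\end{tabular}
\end{center}

\paragraph{Equations.} Each equation $ab+c=h$ receives eight fresh symbols with argument set $[n]$:
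\begin{center}\small
\begin{tabular}{|c|l|c|c|}
\hline
Symbol & Sort & Also paired with & Value\\
\hline
$P_1$ & point & $H_a,\ W$ & $(1,a,1)$\\
$L_1$ & line & $P_1,\ e_3$ & $(-a,1,0)$\\
$J$ & direction & $L_1$ & $(1,a,0)$\\
$P_2$ & point & $H_c,\ e_1$ & $(0,c,1)$\\
$L_2$ & line & $J,\ P_2$ & $(-a,1,-c)$\\
$P_3$ & point & $H_b,\ \Delta$ & $(b,b,1)$\\
$L_3$ & vertical line & $P_3$ & $(1,0,-b)$\\
$P_4$ & point & $L_2,\ L_3$ & $(b,\,ab+c,\,1)$\\
\hline
\end{tabular}
\end{center}
Finally, $P_4$ is paired with $H_h$.

Read $u$ as $(1,1,1)$ and $e_1,e_2,e_3$ as the standard basis. In each row of the last two tables, the listed value is then the unique triple of the prescribed form whose dot products with the listed partners vanish. The pair $\{P_4,H_h\}$ has dot product $ab+c-h$. Note also that the anchors form a tree of depth two rooted at $u$.

\begin{definition}\label{def:real}
A \emph{realisation} consists of spaces $(\Omega_i,\mu_i)$ as in Definition~\ref{def:system}, a real inner product space $V$ of dimension at most $d$, and maps $v_p:\Omega\to V$ for $p\in\Pi$. Each $v_p$ must depend only on the coordinates in $D_p$, and the following must hold for all $y\in\Omega$:
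\begin{itemize}
\item[(R1)] $\ip{v_p(y)}{v_{p'}(y)}=0$ for every $\{p,p'\}\in O$;
\item[(R2)] for every $p\neq u$, the number $\ip{v_p(y)}{v_{\alpha(p)}(y)}$ is nonzero and does not depend on $y$;
\item[(R3)] $\sum_{t\in\Omega_i}\mu_i(t)\ip{v_{H_f}(y[i\mapsto t])}{v_{e_3}}=0$ for every mean constraint $(f,i)$.
\end{itemize}
The realisation is \emph{standard} if $V=\R^d$ and all the numbers in (R2) equal $1$.
\end{definition}

\begin{lemma}\label{lem:geo}
Every solution of $\Psi$ yields a standard realisation, and every realisation yields a solution of $\Psi$, in both cases over the same spaces $(\Omega_i,\mu_i)$.
\end{lemma}

\begin{proof}
Given a solution, let $v_{e_1},\dots,v_{e_d}$ be the standard basis of $\R^d$ and let $v_u=(1,\dots,1)$. Give every other symbol its listed value, followed by $d-3$ zeros. Condition (R1) holds by the remarks above, since the equations of $\Psi$ hold. All anchor products equal $1$. Condition (R3) follows from $\ip{v_{H_f}(y)}{v_{e_3}}=-f(y)$.

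Conversely, consider a realisation. The vectors $v_{e_1},\dots,v_{e_d}$ are nonzero by (R2) and pairwise orthogonal by (R1). Since $\dim V\leq d$, they form a basis. Write $v_u=\sum_k b_k$, where $b_k=\lambda_kv_{e_k}$. By (R2), every $\lambda_k$ is nonzero.

The \emph{primal} coordinates $x_k$ of a vector $x$ are defined by $x=\sum_kx_kb_k$. Its \emph{dual} coordinates are $x^k=\ip{x}{b_k}$. Then
\begin{equation}\label{eq:dual}
\ip{x}{z}=\sum_kx_k\,z^k\qquad\text{for all }x,z\in V.
\end{equation}
Moreover, both $x_k$ and $x^k$ are fixed nonzero multiples of $\ip{x}{v_{e_k}}$. We use primal coordinates for $u$, points and directions, and dual coordinates for the three sorts of lines. In particular, $u$ has coordinates $(1,\dots,1)$.

Let $p$ be outside the frame, with anchor $e_k$. By (R2), the $k$-th coordinate of $v_p(y)$ is a nonzero constant. Divide $v_p$ by this constant, which preserves (R1) and (R3). A pair $\{p,e_l\}$ forces the $l$-th coordinate to vanish. Hence the coordinates of $v_p(y)$ now have the form prescribed by the sort of $p$, followed by zeros.

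Define $f(y)$ by declaring that $v_{H_f}(y)$ has coordinates $(0,1,-f(y),0,\dots,0)$. This function depends only on the coordinates in $D_f$. Every pair of $O$ that contains no $e_l$ joins a primal symbol to a dual symbol. By~\eqref{eq:dual}, condition (R1) for that pair says that the dot product of the coordinate vectors vanishes. Going down the last two tables, we find that every symbol takes its listed value at every $y$. The pair $\{P_4,H_h\}$ then gives $ab+c=h$. Finally, $\ip{v_{H_f}(y)}{v_{e_3}}=-f(y)/\lambda_3$, so (R3) gives the mean constraints.
\end{proof}

\section{Complexity of Bounded Implication}

We first express realisations by CI statements, and then derive the classification.

\subsection{Randomised Agents}

Fix $K\geq2$, and apply the construction of Section~4 to $\Psi$ with $d=K^2-1$. The random variables are
\[
Y=(Y_1,\dots,Y_n),\qquad S=(S_1,S_2),\qquad Z=(Z_p)_{p\in\Pi},\qquad T.
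\]
Intuitively, $Y$ is a point of $\Omega$ and $S$ is a shared random source. The variable $Z_p$ is the action of an agent that observes only $S$ and $Y_{D_p}=(Y_i)_{i\in D_p}$. For each value of $Y$, the expected action is a function of $S$, and this function is the vector $v_p(Y)$. The variable $T$ certifies that every agent is correlated with its anchor.

The list $\mathcal L_\Psi$ consists of the following disjoint statements:
\begin{itemize}
\item[(C1)] $S\ind Y$, and $Y_i\ind Y_1\dots Y_{i-1}$ for $2\leq i\leq n$;
\item[(C2)] $Z_p\ind Y_{[n]\setminus D_p}\,Z_{\Pi\setminus\{p\}}\mid Y_{D_p}\,S$ for every $p\in\Pi$;
\item[(C3)] $Z_p\ind Z_{p'}\mid Y$ for every $\{p,p'\}\in O$;
\item[(C4)] $Z_pZ_{\alpha(p)}\ind Y$ for every $p\neq u$;
\item[(C5)] $Z_{H_f}\ind Z_{e_3}\mid Y_{[n]\setminus\{i\}}$ for every mean constraint $(f,i)$;
\item[(C6)] $T\ind Z_{\alpha(p)}\mid Z_p$ for every $p\neq u$.
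\end{itemize}
The conclusion $\sigma_\Psi$ is $T\ind Z_u$. For fixed $K$, the instance is computable from $\Psi$ in polynomial time.

\begin{proposition}\label{prop:main}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that $\Psi$ has a solution over $(\Omega_i,\mu_i)$. Then some strictly positive distribution satisfies $\mathcal L_\Psi$ and violates $\sigma_\Psi$. In this distribution, $Y_i$ has range $\Omega_i$, each of $S_1,S_2$ has $K$ values, and all other variables are binary.
\item[(b)] Suppose that some distribution satisfies $\mathcal L_\Psi$, violates $\sigma_\Psi$, and gives each of $S_1,S_2$ at most $K$ values. Then $\Psi$ has a solution.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{(a)} Take a standard realisation from Lemma~\ref{lem:geo}. Let $Y_1,\dots,Y_n,S$ be independent, with $Y_i$ distributed as $\mu_i$ and $S$ uniform on $[K]^2$. The functions of $S$ with mean zero form a space of dimension $d$. Choose a basis $\psi_1,\dots,\psi_d$ that is orthonormal for the inner product $\E[\psi(S)\psi'(S)]$.

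Let the variables $Z_p\in\{-1,1\}$ be mutually independent given $(Y,S)$, with
\[
\E[Z_p\mid Y=y,S=s]=\varepsilon\sum_{k=1}^d v_p(y)_k\,\psi_k(s).
\]
Here $\varepsilon>0$ is so small that all these finitely many numbers lie in $(-1,1)$. The distribution of $(Y,S,Z)$ is then strictly positive, and it satisfies (C1) and (C2). For $p\neq p'$, orthonormality gives
\[
\E[Z_p\mid Y=y]=0,\qquad \E[Z_pZ_{p'}\mid Y=y]=\varepsilon^2\ip{v_p(y)}{v_{p'}(y)}.
\]
Two $\pm1$-valued variables with mean zero and product moment $r$ have the joint law $(1+rzz')/4$. They are independent iff $r=0$. Hence (R1) gives (C3), and (R3) gives (C5). For every $p\neq u$, the pair $(Z_p,Z_{\alpha(p)})$ has product moment $\rho=\varepsilon^2$ whatever the value of $Y$. This gives (C4).

It remains to define $T\in\{-1,1\}$. Let $w_p=\rho^{-j}$, where $j$ is the depth of $p$ in the anchor tree. Thus $w_u=1$ and $w_{\alpha(p)}=\rho w_p$. Set
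\[
\E[T\mid Y=y,S=s,Z=z]=\frac{\delta\sum_{p\in\Pi}w_pz_p}{2^{|\Pi|}\,P(Z=z)},
\]
where $\delta>0$ is so small that these numbers lie in $(-1,1)$. The extended distribution is strictly positive, and its marginal on $(Y,S,Z)$ is unchanged. For $A\subseteq\Pi$, we have
\[
\E\Bigl[T\prod_{p\in A}Z_p\Bigr]
=\frac{\delta}{2^{|\Pi|}}\sum_{z\in\{-1,1\}^{\Pi}}\Bigl(\sum_{p\in\Pi}w_pz_p\Bigr)\prod_{p\in A}z_p
=\begin{cases}\delta w_p&\text{if }A=\{p\},\\ 0&\text{if }|A|\neq1.\end{cases}
\]
Let $p\neq u$ and $a=\alpha(p)$. We now know all product moments of $(T,Z_a,Z_p)$, and they determine its law:
\begin{align*}
P(T{=}t,Z_a{=}z_a,Z_p{=}z_p)
&=\tfrac18\bigl(1+\rho z_az_p+\delta w_p\,tz_p+\delta\rho w_p\,tz_a\bigr)\\
&=\tfrac18\,(1+\rho z_az_p)(1+\delta w_p\,tz_p).
\end{align*}
This factorisation proves (C6). Finally, $\E[TZ_u]=\delta\neq0=\E[T]\,\E[Z_u]$, so $\sigma_\Psi$ fails.

\medskip\noindent\textbf{(b)} We first show that every $Z_p$ with $p\neq u$ is dependent on $Z_{\alpha(p)}$. Put $a=\alpha(p)$, and suppose that $T$ and $Z_a$ are dependent. If $T\ind Z_p$ held, then (C6) and~\eqref{eq:chain} would give $T\ind Z_pZ_a$, and hence $T\ind Z_a$. So $T$ and $Z_p$ are dependent. The same argument with $T$ and $Z_a$ exchanged shows that $Z_a$ and $Z_p$ are dependent. Since $\sigma_\Psi$ fails, $T$ and $Z_u$ are dependent, and the claim follows by induction down the anchor tree.

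Next, we choose a real function $\phi_p$ on the range of each $Z_p$. For $p\neq u$, the covariance of $\phi_p(Z_p)$ and $\phi_{\alpha(p)}(Z_{\alpha(p)})$ is a polynomial in the values of these two functions. It is not the zero polynomial, because dependent variables have indicator functions with nonzero covariance. The product of these polynomials over all $p\neq u$ is therefore nonzero at some rational point. Choose the $\phi_p$ accordingly, and put
\[
X_p=\phi_p(Z_p)-\E[\phi_p(Z_p)].
\]
Then $\E[X_pX_{\alpha(p)}]\neq0$ for all $p\neq u$. By (C4), every $Z_p$ is independent of $Y$. This includes $Z_u$, which is an anchor. Hence
\begin{equation}\label{eq:centred}
\E[X_p\mid Y]=0\qquad\text{for all }p\in\Pi.
\end{equation}

Let $\Omega_i$ be the support of $Y_i$, and let $\mu_i$ be its law. By (C1), the law of $(Y,S)$ is the product of the $\mu_i$ and the law of $S$. Let $V$ be the space of real functions $g$ on the support of $S$ with $\E[g(S)]=0$, equipped with $\ip{g}{g'}=\E[g(S)g'(S)]$. Its dimension is at most $K^2-1=d$. For $y\in\Omega$, define
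\[
v_p(y)(s)=\E[X_p\mid Y=y,S=s].
\]
By~\eqref{eq:centred} and $S\ind Y$, we have $v_p(y)\in V$. By (C2), $v_p(y)$ depends only on the coordinates of $y$ in $D_p$. Moreover, (C2) and~\eqref{eq:chain} give $Z_p\ind Z_{p'}\mid YS$ for $p\neq p'$. Therefore
\begin{equation}\label{eq:gram}
\E[X_pX_{p'}\mid Y=y]=\ip{v_p(y)}{v_{p'}(y)}\qquad\text{for }p\neq p'.
\end{equation}
We verify the three conditions of Definition~\ref{def:real}.
\begin{itemize}
\item If $\{p,p'\}\in O$, the left side of~\eqref{eq:gram} vanishes by (C3) and~\eqref{eq:centred}. This is (R1).
\item If $p'=\alpha(p)$, then by (C4) the left side equals $\E[X_pX_{\alpha(p)}]\neq0$ for every $y$. This is (R2).
\item For a mean constraint $(f,i)$, (C5) and~\eqref{eq:centred} give $\E[X_{H_f}X_{e_3}\mid Y_{[n]\setminus\{i\}}]=0$. Since $Y_i$ is independent of the other coordinates of $Y$, averaging~\eqref{eq:gram} over $Y_i$ yields (R3).
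\end{itemize}
We have obtained a realisation, so $\Psi$ has a solution by Lemma~\ref{lem:geo}.
\end{proof}

\subsection{Complexity Results}

\begin{theorem}\label{th:main}
For every fixed $K\geq2$, both $\CI_K$ and $\CI_K^+$ are $\sAR$-complete. The same holds for $\BCI$ and $\BCI^+$. Hardness holds even if all statements are disjoint.
\end{theorem}

\begin{proof}
\textbf{(Membership)} The product of the bounds is at most exponential in the input size. A nondeterministic real RAM guesses the ranges and one real number for each joint outcome. It checks that these numbers sum to $1$ and are nonnegative, or positive in the variants marked $+$. Each CI statement is a list of exponentially many identities between products of marginals, and each marginal is a sum of exponentially many guessed numbers. The machine can therefore check in exponential time that $\mathcal L$ holds and $\sigma$ fails. By the characterisation in~\cite{blaser}, the existence of a counterexample is in $\sER$.

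\noindent\textbf{(Hardness)} Given a succinct existential sentence, compute $\Psi$ by Lemma~\ref{lem:etr}, and output $(\mathcal L_\Psi,\sigma_\Psi)$ with all bounds equal to $K$. If the sentence is true, then $\Psi$ has a solution with $|\Omega_i|=2$ for all $i$. Proposition~\ref{prop:main}(a) then gives a strictly positive counterexample within the bounds. If the sentence is false, then $\Psi$ has no solution, and Proposition~\ref{prop:main}(b) shows that there is no counterexample at all. This proves hardness of $\CI_K$ and $\CI_K^+$ simultaneously. They are special cases of $\BCI$ and $\BCI^+$.
\end{proof}

The lower bound survives two further restrictions. First, by~\eqref{eq:chain}, a disjoint statement $A\ind B\mid C$ is equivalent to $|A|\cdot|B|$ statements whose first two components are single variables. So such \emph{elementary} statements suffice.

Second, we may require every variable to take exactly $K$ values with positive probability. Split one value of each binary variable into $K-1$ equally likely values, using independent randomness. This multiplies both sides of each identity defining a disjoint statement by the same positive factor. The split distribution therefore satisfies exactly the same disjoint statements.

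Since $\nexp\subseteq\sER$, and both classes are closed under polynomial-time reductions, Theorem~\ref{th:main} also says when the lower bound of~\cite{makowski} is tight.

\begin{corollary}
$\CI_2$ belongs to $\conexp$ iff $\sER=\nexp$.
\end{corollary}

Proposition~\ref{prop:main}(b) only uses the bounds on $S_1$ and $S_2$. We now remove the other bounds.

\begin{theorem}\label{th:undec}
$\CI_{2,\infty}^+$ is undecidable, even for disjoint statements. More precisely, it is complete for the co-recursively enumerable sets.
\end{theorem}

\begin{proof}
\textbf{(Membership)} Enumerate all choices of finite bounds for the unbounded variables, and decide each resulting instance of $\BCI^+$. This procedure finds a counterexample whenever one exists.

\noindent\textbf{(Hardness)} Deciding whether an integer polynomial $Q$ has a root in the positive integers is complete for the recursively enumerable sets~\cite{matiyasevich}. Compute $\Psi$ by Lemma~\ref{lem:int}, and take $(\mathcal L_\Psi,\sigma_\Psi)$ for $K=2$. Give $S_1,S_2$ the bound $2$ and all other variables the bound $\infty$. By Proposition~\ref{prop:main}, a strictly positive counterexample exists iff $Q$ has such a root.
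\end{proof}

Finally, the reduction preserves the field over which a solution is defined.

\begin{theorem}\label{th:field}
From a finite system $\mathcal Q$ of polynomial equations with integer coefficients, one can compute an instance of $\CI_2$ such that the following are equivalent for every subfield $\mathbb F\subseteq\R$:
\begin{itemize}
\item[(i)] $\mathcal Q$ has a solution in $\mathbb F$;
\item[(ii)] there is a strictly positive counterexample with all probabilities in $\mathbb F$;
\item[(iii)] there is a counterexample with all probabilities in $\mathbb F$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\mathcal Q$ as a system $\Psi$ with $n=1$, no mean constraints, and a symbol with empty argument set for each unknown. Take $(\mathcal L_\Psi,\sigma_\Psi)$ for $K=2$.

Assume (i), and let $\mu_1$ be uniform on two points. The standard realisation has coordinates in $\mathbb F$. In the proof of Proposition~\ref{prop:main}(a), regard $S_1,S_2$ as $\pm1$-valued, take $S_1$, $S_2$ and $S_1\cdot S_2$ as the orthonormal basis, and choose $\varepsilon,\delta$ rational. All probabilities then lie in $\mathbb F$, which gives (ii). Clearly (ii) implies (iii).

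Assume (iii). In the proof of Proposition~\ref{prop:main}(b), the functions $\phi_p$ are rational. Hence all inner products between the vectors $v_p(y)$ lie in $\mathbb F$. So do the numbers $\lambda_k=\ip{v_u}{v_{e_k}}/\ip{v_{e_k}}{v_{e_k}}$ from Lemma~\ref{lem:geo}, and so do the values
\[
f(y)=-\frac{\lambda_3\ip{v_{H_f}(y)}{v_{e_3}}}{\lambda_2\ip{v_{H_f}(y)}{v_{e_2}}}.
\]
This gives (i).
\end{proof}

For example, the equation $x^2=2$ yields an implication that holds for all binary distributions with rational probabilities, but fails for a strictly positive binary distribution. A search through rational tables is therefore an incomplete method for refuting binary implications.

\section{Related Work and Discussion}

The closest result is that of Makowski~\cite{makowski}, who proves $\conexp$-hardness of $\BCI$ and $\CI_2$, including the disjoint case. He adapts the tiling construction by which Li~\cite{li1} proved undecidability in the presence of a binary constraint. Both constructions store a combinatorial object in the support of a distribution. In our counterexamples the support is the whole product of the ranges, and all information lies in the values of the probabilities. This accounts both for hardness over the reals and for the extension to strictly positive distributions. Theorem~\ref{th:undec} is the strictly positive counterpart of Li's result, with two binary variables in place of one. The membership part of Theorem~\ref{th:main} is only a sharper reading of the known translation into real arithmetic~\cite{facets,khamis}. The new content is the matching lower bound.

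We take from He et al.~\cite{he} the representation of fixed-argument functions by agents with restricted observations. The connection between such functions and games of imperfect information goes back to Peterson and Reif~\cite{peterson}. Appendix~\ref{app:etr} follows the use of Ackermann's expansion~\cite{ackermann} in~\cite[Appendix~A]{he}. In that work, the transition relation of the system evaluates the matrix of the formula. Here that role is played by (C3)--(C6).

Von Staudt constructions are a standard route to hardness over the reals~\cite{mnev}. Herrmann, Sokoli and Ziegler~\cite{cross} use them for cross products in three-dimensional space. Boege~\cite{boege} introduced them into the study of CI for \emph{Gaussian} variables. He showed that Gaussian implication is $\forall\R$-complete and that Gaussian CI structures can require irrational covariances. A Gaussian distribution has only quadratically many parameters. Theorem~\ref{th:main} shows that CI statements can control exponentially many parameters of a binary distribution, which leads to the succinct class.

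The class $\sER$ was introduced by van der Zander, Bl\"aser and Li\'skiewicz~\cite{zander} for probabilistic and causal reasoning, in languages that contain explicit sums and products of probabilities. Hannula, Kontinen, Van den Bussche and Virtema~\cite{lics} relate probabilistic independence logic to real computation. That logic has quantifiers, disjunction and literals, none of which occurs in an implication instance.

Mat\'u\v{s}~\cite{matus} asked whether every CI structure of discrete variables can be realised with rational probabilities. Theorem~\ref{th:field} gives a negative answer when the variables are required to be binary. It does not answer the question for unrestricted cardinalities.

\section{Conclusion}

We have shown that CI implication with bounded cardinalities is $\sAR$-complete, which closes the gap between $\conexp$ and $\expspace$. The classification is the same for every fixed cardinality bound of at least two, and it is unchanged for strictly positive distributions. With two binary variables and no other bounds, the strictly positive problem is undecidable.

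Two questions remain. Our soundness proof needs a bound on the cardinality of the shared source $S$, so it does not decide whether implication for strictly positive distributions is undecidable when \emph{all} cardinalities are unbounded. Our statements also condition on large sets of variables, as is needed for an agent to store an exponentially large table. We do not know the complexity of the binary problem when every statement mentions only a bounded number of variables.

\appendix

\section{Hardness of Real Fixed-Argument Systems}\label{app:etr}

\begin{proof}[Proof of Lemma~\ref{lem:etr}]
Using a flag bit and padding, give the nodes of the syntax tree and the real variables distinct \emph{addresses} in $\{0,1\}^N$, where $N$ is polynomial in the input size. We regard a variable as the only child of each leaf labelled by it, and we read a missing child as the address $0^N$. Let $r_0$ be the address of the root. All variable leaves are given the common label ``variable'', so there are finitely many labels. For each label $\ell$, the input circuit yields a Boolean circuit $I_\ell(r,r',r'')$ of polynomial size. It tests whether $r$ is a node with label $\ell$ whose children are $r'$ and $r''$.

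To each label we associate polynomials in the value $g$ of the node, the values $g',g''$ of its children, and an auxiliary number $h$:
\begin{center}\small
\begin{tabular}{|c|l|}
\hline
Label & Polynomials\\
\hline
constant $c\in\{0,1\}$ & $g-c$\\
variable & $g-g'$\\
$\circ\in\{+,-,\times\}$ & $g-(g'\circ g'')$\\
$\neg$ & $g-(1-g')$\\
$\wedge$ & $g-g'g''$\\
$\vee$ & $g-(g'+g''-g'g'')$\\
$<$ & $g(1-g)$,\quad $g\bigl((g''-g')h^2-1\bigr)$,\quad $(1-g)(g'-g''-h^2)$\\
$=$ & $g(1-g)$,\quad $g(g'-g'')$,\quad $(1-g)\bigl((g'-g'')h-1\bigr)$\\
\hline
\end{tabular}
\end{center}
The remaining comparisons are obtained by exchanging $g'$ with $g''$, replacing $g$ by $1-g$, or both. Represent truth values by $0$ and $1$. Given correct values $g',g''$ for the children, the polynomials of a label vanish simultaneously for some real $h$ iff $g$ is the correct value of the node.

We now define $\Psi$, with $n=3N$. For each $i\in[n]$, introduce a symbol $\beta_i$ with argument set $\{i\}$. Impose the equation $\beta_i^2=\beta_i$, and require that $2\beta_i-1$ has mean zero in coordinate $i$. Split $[n]$ into three blocks of length $N$, and let $r,r',r''$ be the corresponding tuples of symbols $\beta_i$. Introduce symbols $G$ and $A$ whose argument set is the first block, $G'$ whose argument set is the second block, and $G''$ whose argument set is the third.

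Boolean circuits in the $\beta_i$ become arithmetic circuits when negation is written as $1-x$ and conjunction as a product. Let $[\,\cdot\,]$ denote the resulting $0/1$-valued test. We impose
\begin{gather}
[r=r']\,(G-G')=0,\qquad [r=r'']\,(G-G'')=0,\label{eq:copies}\\
[r=r_0]\,(G-1)=0,\qquad I_\ell(r,r',r'')\,Q(G,G',G'',A)=0,\label{eq:nodes}
\end{gather}
where $\ell$ ranges over the labels and $Q$ over the polynomials listed for $\ell$. The system is computable in polynomial time.

$(\Rightarrow)$ Suppose that the sentence is true, and fix a satisfying assignment. Let each $\Omega_i$ be $\{0,1\}$ with the uniform distribution, and put $\beta_i(y)=y_i$. Let each of $G,G',G''$ return the value of the node or variable addressed by its own block, and $0$ on unused addresses. Let $A$ return a suitable auxiliary number for the node addressed by the first block. All constraints hold.

$(\Leftarrow)$ Suppose that $\Psi$ has a solution. Each $\beta_i$ takes values in $\{0,1\}$ and has mean $1/2$, so it takes both values. For each $i$, select two points of $\Omega_i$ at which $\beta_i$ equals $0$ and $1$, respectively. Restrict all functions to the resulting copy of $\{0,1\}^n$, on which the equations still hold.

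Each of $G,G',G''$ is now a function of one address. By~\eqref{eq:copies}, they are the same function. Assign to each real variable the value of $G$ at its address. By~\eqref{eq:nodes} and induction on the syntax tree, $G$ gives the correct value of every node under this assignment. Its value at the root is $1$, so the sentence is true.
\end{proof}

\section{Construction of the Integer Gadget}\label{app:int}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
For each unknown $x$ of $Q$, introduce symbols $x$ and $\theta$ with empty argument sets, and impose $x\theta=1$. Reserve three fresh coordinates $i,j,k$. Introduce symbols $R,R',R''$ with argument sets $\{i,j\}$, $\{i,k\}$ and $\{j,k\}$, respectively. Require each of these three symbols to equal its own square, and impose
\begin{equation}\label{eq:two}
RR'(1-R'')=RR''(1-R')=R'R''(1-R)=0.
\end{equation}
Thus they are $0/1$-valued, and whenever two of them equal $1$, so does the third. Require that $R-\theta$ has mean zero in coordinate $i$ and in coordinate $j$, and that $R''-\theta$ has mean zero in coordinate $k$. After doing this for every unknown, add the equation $Q=0$.

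$(\Rightarrow)$ Suppose that $\Psi$ has a solution, and consider one unknown $x$. The number $\theta$ is nonzero and is the mean of a $0/1$-valued function, so $\theta>0$. For $s\in\Omega_i$, put
\[
B(s)=\{t\in\Omega_j\mid R(s,t)=1\}.
\]
The two mean constraints on $R-\theta$ show that every $B(s)$ has measure $\theta$ and that these sets cover $\Omega_j$.

Suppose that $t\in B(s)\cap B(s')$. The mean constraint on $R''-\theta$ provides $o\in\Omega_k$ with $R''(t,o)=1$. By~\eqref{eq:two}, we get $R'(s,o)=R'(s',o)=1$. Applying~\eqref{eq:two} again gives
\[
R(s,t')=R''(t',o)=R(s',t')\qquad\text{for all }t'\in\Omega_j,
\]
so $B(s)=B(s')$. The distinct sets $B(s)$ therefore partition $\Omega_j$ into parts of measure $\theta$. Their number is $1/\theta=x$, so $x$ is a positive integer. Hence the solution gives a root of $Q$ in the positive integers.

$(\Leftarrow)$ Given such a root, treat each unknown $x$ as follows. Let $\Omega_i$, $\Omega_j$ and $\Omega_k$ all be $[x]$ with the uniform distribution, and let $\theta=1/x$. Let each of $R,R',R''$ be the indicator that its two arguments are equal. All constraints hold.
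\end{proof}

\end{document}
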